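# Every finite left brace is a left ideal of a finite simple left brace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cedó, Jespers and Okniński proved that every finite abelian group is a subgroup of the additive group of a finite simple left brace whose multiplicative group is metabelian with abelian Sylow subgroups. We prove that every finite left brace is a left ideal of a finite simple left brace. We also show that a finite left brace whose multiplicative group has abelian Sylow subgroups and derived length $d$ embeds in a simple one with abelian Sylow subgroups and derived length $\max(d,2)$. In both results the additive exponent can be prescribed. The method also embeds finite skew braces, and finite involutive solutions of the Yang–Baxter equation, in finite simple ones.

## 1. Known results and new results

A finite simple left brace with nilpotent multiplicative group has prime order (Rump [14], Bachiller [1]). Bachiller [1] found the first non-trivial finite simple left braces. The strongest earlier results known to me on what finite simple braces can contain are the following.

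* Bachiller, Cedó, Jespers and Okniński [2] constructed simple left braces whose multiplicative groups have arbitrary derived length. They also gave a criterion for enlarging a non-trivial simple left brace to another simple one.
* Cedó, Jespers and Okniński [8] constructed many simple left braces whose multiplicative groups are metabelian with abelian Sylow subgroups. In [9] they proved that every finite abelian group is an additive subgroup of such a brace.
* Damele [10] embedded every non-trivial finite *simple* skew brace with non-perfect multiplicative group in an infinite tower of finite simple skew braces. In [11] he constructed the first finite simple skew braces with non-abelian nilpotent additive group. These groups have odd order and class two.

None of these results embeds an arbitrary prescribed brace, and to my knowledge the four theorems below are new.

In Theorems A and B, let $B$ be a non-zero finite left brace, let $G=(B,\circ)$, and let $d$ be the derived length of $G$, which is soluble by [12]. Let $n$ be any multiple of the exponent of $(B,+)$ that is not a prime power.

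**Theorem A.** *$B$ is a left ideal of a finite simple left brace $S$ such that:*

1. *$(S,+)$ has exponent $n$ and has $(B,+)$ as a direct summand;*
2. *$(S,\circ)=W\rtimes(G\times\mathbb Z/n)$ with $W$ abelian. In particular, its derived length is at most $d+1$.*

**Theorem B.** *If $G$ has abelian Sylow subgroups, then $B$ is a subbrace of a finite simple left brace of additive exponent $n$ whose multiplicative group has abelian Sylow subgroups and derived length $\max(d,2)$.*

The main theorem of [9] follows by applying Theorem B to a trivial brace. Theorem B also determines all subbraces of the class considered there: *a finite left brace embeds in a finite simple left brace whose multiplicative group is metabelian with abelian Sylow subgroups if and only if its own multiplicative group has these two properties.*

By the first result quoted above, the condition on $n$ and the value $\max(d,2)$ are best possible unless $|B|$ is prime.

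**Theorem C.** *Let $B$ be a non-zero finite skew brace. Let $\pi$ be a finite set of at least two primes containing all prime divisors of $|B|$. Then $B$ embeds in a finite simple skew brace $S$ such that:*

1. *$\pi$ is the set of prime divisors of $|S|$;*
2. *$(S,+)$ is the direct product of an abelian group and a subgroup of a direct power of $(B,+)$;*
3. *if $(B,\circ)$ is soluble of derived length $d$, then $(S,\circ)$ has derived length at most $d+2$.*

So if $(B,+)$ is nilpotent or soluble, then $(S,+)$ has the same class or derived length. In particular, for all distinct primes $p,q$ and all $c\ge1$, there is a simple skew brace of order $p^aq^b$, for some $a,b$, whose additive group is nilpotent of class $c$.

**Theorem D.** *Every finite non-degenerate involutive set-theoretic solution of the Yang–Baxter equation is a subsolution of a finite simple one.*

There are also consequences for groups. Every finite soluble group embeds in the multiplicative group of a finite left brace [6, Corollary 3.6]. By Theorem A, it embeds in that of a finite *simple* left brace. Every finite soluble group with abelian Sylow subgroups is the multiplicative group of a left brace [8, Theorem 2.1]. By Theorem B, simple left braces with abelian multiplicative Sylow subgroups therefore occur with every derived length.

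We use the asymmetric product of Catino, Colazzo and Stefanelli [4] and the cyclotomic module of [9]. The main new ingredients are a form with values in the brace to be embedded (Section 4) and an extension lemma for nilpotent rings (Section 5).

## 2. Preliminaries

A *skew brace* [13] is a set $B$ with two group operations $+$ and $\circ$ such that each map $\lambda_a(b)=-a+a\circ b$ is additive. Then $\lambda$ is an action of $(B,\circ)$ on $(B,+)$. It is a *left brace* if $+$ is commutative, and *trivial* if the two operations coincide. The common neutral element is $0$. Put $a*b=\lambda_a(b)-b$.

A *left ideal* is a $\lambda$-invariant additive subgroup. It is in particular a subbrace. An *ideal* is a left ideal $I$ that is normal in $(B,+)$ and satisfies $I*B\subseteq I$. Given the other conditions, the last one is equivalent to normality in $(B,\circ)$. A non-zero skew brace is *simple* if its only ideals are $0$ and itself.

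### Asymmetric products

Let $K$ be a skew brace and $M$ a module over the group $(K,\circ)$. Let $b:M\times M\to Z(K,+)$ be symmetric and bi-additive, with $b(ku,kv)=\lambda_k(b(u,v))$. Following [4], define $M\rtimes_bK$ on the set $M\times K$ by
$$(u,k)+(v,l)=(u+v,\;k+l+b(u,v)),\qquad (u,k)\circ(v,l)=(u+kv,\;k\circ l).$$
Both are group laws, and
$$\lambda_{(u,k)}(v,l)=(kv,\;\lambda_k(l)-b(u,kv)).\tag{1}$$
This map is additive by the hypotheses on $b$. So $M\rtimes_bK$ is a skew brace, and it is a left brace if $K$ is. We identify $K$ with $0\times K$. By (1), left ideals of $K$ are left ideals of $M\rtimes_bK$.

**Lemma 1.** *Let $I$ be an ideal of $M\rtimes_bK$, and let $I_M$ be its projection to $M$.*

1. *$I_M$ is a submodule, and $b(M,I_M)\subseteq I$.*
2. *If $(u,k)\in I$, then $kv-v\in I_M$ for all $v\in M$.*
3. *If $K\subseteq I$, then $I=I_M\times K$.*

*Proof.* Part 1 follows from (1), which gives in particular $\lambda_{(u,0)}(v,l)=(v,l)+(0,-b(u,v))$. For part 2, take the first coordinate of $(u,k)*(v,0)$. Part 3 follows from $(v,l)+(0,l')=(v,l+l')$. ∎

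Call $b$ the *polar form* of $Q:M\to Z(K,+)$ if $b(u,v)=Q(u+v)-Q(u)-Q(v)$. In that case $(u,k)\mapsto(u,k-Q(u))$ is an isomorphism
$$(M\rtimes_bK,+)\cong M\times(K,+)\tag{2}$$
that is the identity on $K$.

### The module $E$

From now on, $n$ has at least two prime divisors, and $C=\mathbb Z/n$ is a trivial brace with generator $1$. We write $n_p$ for the $p$-part of $n$. A subscript $p$ on an abelian group or on one of its elements denotes the $p$-primary component. Whenever $C$ acts on something, $\sigma$ denotes the action of $1$.

Arrange the prime divisors of $n$ in a single cycle, and let $p^-$ be the predecessor of $p$. The following module comes from [9].

**Lemma 2.** *There are a finite $C$-module $E$ with $nE=0$ and a map $Q:E\to C$ with bi-additive polar form $\beta$ such that:*

1. *$\beta$ is $C$-invariant and non-degenerate, and takes the value $1$;*
2. *$C_p$ acts trivially on $E_p$;*
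3. *if $c\in C$ has non-zero $p^-$-component, then $\sigma^c-1$ is bijective on $E_p$.*

*In particular, $C$ acts faithfully and $\sigma-1$ is bijective on $E$.*

*Proof.* For $p\mid n$, put $q=p^-$ and let $\zeta$ be a primitive $n_q$-th root of unity. Let $\sigma$ act by multiplication by $\zeta$ on the free $\mathbb Z/n_p$-module
$$U_p=\mathbb Z[\zeta]/n_p\mathbb Z[\zeta].$$
If $n_q\nmid c$, then $\zeta^c-1$ divides $q$ in $\mathbb Z[\zeta]$, so it is a unit of $U_p$. Put $U=\bigoplus_pU_p$ and $E=U\oplus\operatorname{Hom}(U,C)$, with the contragredient action on the second summand. Put $Q(u,\varphi)=\varphi(u)$. Then $\beta((u,\varphi),(u',\varphi'))=\varphi(u')+\varphi'(u)$, and the assertions follow. ∎

## 3. A simplicity criterion

A *seed* consists of a finite skew brace $P$ containing $C$ as a subbrace, an automorphism $\sigma$ of $P$ with $\sigma^n=\mathrm{id}$, and a homomorphism $\chi:(P,\circ)\to C$ with $\chi\sigma=\chi$, subject to two conditions.

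* **(S1)** $C\subseteq Z(P,+)$, $C*P=P*C=0$, and $\sigma(c)=\chi(c)=c$ for all $c\in C$.
* **(S2)** The only ideal of $P$ containing $C$ and all elements $\sigma(x)-x$ is $P$.

Given a seed, put
$$x\bullet y=x\circ\sigma^{\chi(x)}(y).$$
The map $x\mapsto(x,\chi(x))$ identifies $(P,\bullet)$ with a subgroup of $(P,\circ)\rtimes C$. (A similar subgroup of a wreath product is used in [10].) Hence $P^\bullet=(P,+,\bullet)$ is a skew brace, with
$$\lambda^\bullet_x=\lambda_x\sigma^{\chi(x)}.$$
These maps fix $C$ pointwise, and $\chi$ is also a homomorphism for $\bullet$. We may therefore let $x\in P^\bullet$ act on $E$ as $\sigma^{\chi(x)}$ and define
$$S(P)=E\rtimes_\beta P^\bullet .$$

On $\ker\chi$ the operations $\circ$ and $\bullet$ agree. So every subbrace of $P$ contained in $\ker\chi$ is a subbrace of $S(P)$. By (S1), $c\bullet x=\sigma^c(x)\bullet c$ for $c\in C$ and $x\in\ker\chi$. Thus
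$$(S(P),\circ)=(E\times\ker\chi)\rtimes C,\tag{3}$$
where $C$ acts through $\sigma$ on both factors.

**Proposition 3.** *Every proper ideal of $S(P)$ is an ideal of $P$ contained in $\ker\chi$.*

*Proof.* Let $I$ be an ideal of $S(P)$. Then $J=I\cap P$ is an ideal of $P^\bullet$. Since $\lambda_1^\bullet=\sigma$, it is $\sigma$-invariant, and therefore invariant under every $\lambda_x$.

Suppose that $I_E=0$, so that $I=J$. Since $C$ acts faithfully on $E$, Lemma 1(2) gives $J\subseteq\ker\chi$. Thus $\lambda_x=\lambda_x^\bullet$ for $x\in J$, and $J$ is an ideal of $P$.

Suppose that $I_E\ne0$. Lemma 1(1) and the non-degeneracy of $\beta$ give $J\cap C\ne0$. If $J\cap C_{p^-}\neq0$, then $E_p\subseteq I_E$ by Lemmas 1(2) and 2(3), and then $C_p\subseteq J$ by Lemmas 1(1) and 2(1). Going round the cycle of primes, we obtain $I_E=E$ and $C\subseteq J$.

In particular $1\in J$, so $\sigma(x)-x=\lambda^\bullet_1(x)-x\in J$ for all $x\in P$. Hence $\lambda_x$ and $\lambda_x^\bullet$ induce the same map on $(P,+)/J$, and this map is the identity when $x\in J$. So $J$ is an ideal of $P$. By (S2), $J=P$, and by Lemma 1(3), $I=S(P)$. ∎

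## 4. Proofs of Theorems A and C

**Proposition 4.** *Let $D$ be a finite skew brace with an automorphism $\sigma$ such that $\sigma^n=\mathrm{id}$. Let $(D,\circ)\rtimes C$ act on a finite set $\Omega$, and let $\iota:\Omega\to Z(D,+)$ be a map. Assume that:*

* *(a) $(D,\circ)$ acts faithfully, and each of its orbits contains a point fixed by $\sigma$;*
* *(b) $n\iota(\omega)=0$, $\iota(a\omega)=\lambda_a\iota(\omega)$ and $\iota(\sigma\omega)=\sigma\iota(\omega)$ for all $a\in D$ and $\omega\in\Omega$;*
* *(c) $D$ is generated as an ideal by $\iota(\Omega)$ and the elements $\sigma(a)-a$.*

*Then $D$ is a left ideal of a finite simple skew brace $S$ with*
$$(S,+)\cong W\times(D,+)\times C,\qquad (S,\circ)\cong W\rtimes((D,\circ)\rtimes C),$$
*where $W=E\oplus E^\Omega$. Both isomorphisms are the identity on $D$.*

*Proof.* Write the elements of $M=E^\Omega$ as sums $\sum_\omega e_\omega[\omega]$. Put
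$$a(e[\omega])=e[a\omega]\quad(a\in D),\qquad \sigma(e[\omega])=\sigma(e)[\sigma\omega].$$
Let the direct product of skew braces $K=D\times C$ act on $M$ *through $D$ only*. Define
$$b\Big(\sum_\omega e_\omega[\omega],\sum_\omega e'_\omega[\omega]\Big)=\sum_\omega\beta(e_\omega,e'_\omega)\cdot(\iota(\omega),1)\ \in Z(K,+).$$
By (b), this is well defined and $K$-equivariant. Put $P=M\rtimes_bK$, and define
$$\sigma(u,a,c)=(\sigma u,\sigma a,c),\qquad \chi(u,a,c)=c.$$
We have $b(\sigma u,\sigma v)=\sigma b(u,v)$ and $\sigma(au)=\sigma(a)\sigma(u)$, so $\sigma$ is an automorphism of $P$. The map $\chi$ is a $\sigma$-invariant multiplicative homomorphism, and (S1) follows from (1).

To check (S2), let $J$ be an ideal of $P$ containing $C$ and all $\sigma(x)-x$. Then $J_M\supseteq(\sigma-1)M$, which contains $E[\omega]$ for every $\sigma$-fixed $\omega$. As $J_M$ is a submodule, (a) gives $J_M=M$. By Lemma 1(1), $J$ contains all values of $b$. Since $\beta$ takes the value $1$, these include every $(\iota(\omega),1)$. Hence the ideal $J\cap D$ of $D$ contains $\iota(\Omega)$ and all $\sigma(a)-a$, and so equals $D$ by (c). Thus $K\subseteq J$ and $J=P$. So $P$ is a seed.

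Now let $J$ be an ideal of $P$ contained in $\ker\chi$. Lemma 1(1) gives $\chi(b(M,J_M))=0$. The form $\chi b$ is an orthogonal sum of copies of $\beta$, so $J_M=0$ and $J\subseteq D$. By Lemma 1(2), $J$ acts trivially on $M$, and so $J=0$ by (a). By Proposition 3, $S=S(P)$ is simple.

The subbrace $D$ is a $\sigma$-invariant left ideal of $P$ contained in $\ker\chi$. Hence, with its original operations, it is a left ideal of $P^\bullet$ and of $S$. The description of $(S,\circ)$ is (3), since $\ker\chi=M\rtimes(D,\circ)$. Finally, $b$ is the polar form of
$$\sum_\omega e_\omega[\omega]\longmapsto\sum_\omega Q(e_\omega)\cdot(\iota(\omega),1).$$
Two applications of (2) give the description of $(S,+)$. ∎

**Proof of Theorem A.** Take $D=B$ and $\Omega=\Omega_1\sqcup\Omega_2$, where both parts are copies of $B$. Let $\sigma$ act trivially on $D$ and on $\Omega$. On $\Omega_1$, let $G$ act by $\lambda$ and let $\iota$ be the identity map. On $\Omega_2$, let $G$ act by left multiplication and let $\iota=0$. Conditions (a)–(c) hold, and Proposition 4 gives all the assertions. ∎

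**Proof of Theorem C.** Choose coprime integers $m_1,m_2\ge\max(4,|B|)$ such that $\pi$ is the set of prime divisors of $n=m_1m_2$.

Let $B'$ be the additive subgroup of $B$ generated by all $a*a'$ and all additive commutators. It is an ideal, and $\bar B=B/B'$ is a trivial brace on an abelian group. Regard $B^n$ as the skew brace of matrices indexed by $\mathbb Z/m_1\times\mathbb Z/m_2$, with entrywise operations. Let $D$ be the subbrace of matrices all of whose row sums and column sums vanish in $\bar B$.

We embed $B$ in $D$ by sending $a$ to the matrix with entry $a$ throughout a fixed $|B|\times|B|$ block and $0$ elsewhere.

Let $\sigma$ be the automorphism of $D$ that shifts positions by $(1,1)$. Since $m_1$ and $m_2$ are coprime, every shift of positions is a power of $\sigma$. Let $J$ be the ideal of $D$ generated by all $\sigma(x)-x$. It is $\sigma$-invariant. We claim that $J=D$.

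Let $w(a)\in D$ have entry $a$ at $(0,0)$ and $(1,1)$, entry $-a$ at $(0,1)$ and $(1,0)$, and $0$ elsewhere. Put $x=w(a)$ and $y=\sigma^{-1}w(a')$. The supports of $x$ and $y$ can meet only at $(0,0)$. So $x*y$ has entry $a*a'$ there and $0$ elsewhere. The supports of $\sigma(x)$ and $y$ are disjoint because $m_i\ge4$. Therefore
$$x*y\equiv\sigma(x)*y=0\pmod J.$$
The same argument applies to the additive commutator of $x$ and $y$. Shifting, we obtain $(B')^n\subseteq J$.

The abelian group $D/(B')^n$ consists of the matrices over $\bar B$ with zero row and column sums. It is generated by the shifts of the matrices $w(a)$. Indeed, subtracting such shifts clears, in lexicographic order, all entries outside the last row and column, and the remaining entries then vanish.

All shifts of $w(a)$ are congruent modulo $J$. The sum of its $m_i$ shifts in the $i$-th direction is zero over $\bar B$. Hence $m_1w(a)\equiv m_2w(a)\equiv0\pmod J$, and so $w(a)\in J$. This proves the claim.

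Now apply Proposition 4 with $\iota=0$ and $\Omega=D$, acted on by left multiplication and by $\sigma$. There is a single orbit, and it contains the $\sigma$-fixed point $0$. Since $B\le D\le B^n$, the resulting $S$ has all the stated properties. ∎

## 5. Proof of Theorem B

Assume that $G$ has abelian Sylow subgroups. For $p\mid n$, let $R_p$ be the Sylow $p$-subgroup of $(B,+)$, possibly zero. It is a left ideal, hence also a Sylow subgroup of $G$.

Since $(R_p,\circ)$ is abelian, $*$ is commutative on $R_p$, and therefore bi-additive. It is associative because $\circ$ is. So $R_p$ is a finite commutative radical ring with product $xy=x*y$, and hence a nilpotent ring (see [14]). In any nilpotent ring we write $x\circ y=x+y+xy$.

**Lemma 5.** *There is a homomorphism $\theta_p$ from $G$ onto a $p'$-group $H_p$ of ring automorphisms of $R_p$ such that*
$$(g\circ h)_p=g_p\circ\theta_p(g)(h_p)\qquad(g,h\in B).\tag{4}$$
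*Its kernel contains $R_p$ and $G^{(d-1)}$.*

*Proof.* The group $G$ acts on the set $R_p$ by $g\cdot y=g_p+\lambda_g(y)$, and $(g\circ h)_p=g\cdot h_p$. Let $\Gamma$ be the resulting permutation group. The image $\Pi$ of $R_p$ in $\Gamma$ consists of the maps $\tau_x:y\mapsto x\circ y$ with $x\in R_p$. It is a regular abelian Sylow $p$-subgroup of $\Gamma$.

The orbits of a normal $p'$-subgroup of $\Gamma$ have a common length dividing $|R_p|$, so such a subgroup is trivial. Hence the Fitting subgroup $F(\Gamma)$ is a normal $p$-subgroup, and lies in $\Pi$. In a finite soluble group the Fitting subgroup contains its centraliser. Therefore $\Pi=F(\Gamma)$.

Thus $\Gamma=\Pi\rtimes H_p$, where $H_p$ is the stabiliser of $0$. Each $\eta\in H_p$ is additive. Evaluating at $0$ shows that $\eta\tau_x\eta^{-1}=\tau_{\eta(x)}$, so $\eta$ is a ring automorphism. Let $\theta_p$ be the composite $G\to\Gamma\to H_p$. Then $g$ acts as $\tau_{g_p}\theta_p(g)$, which gives (4). Both $R_p$ and the abelian normal subgroup $G^{(d-1)}$ map into $\Pi=F(\Gamma)$. ∎

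We now enlarge each of the rings $R_p$.

**Lemma 6.** *Let $p\mid n$ and $k=\mathbb Z/n_p$. Let $R$ be a finite commutative nilpotent $k$-algebra, and let $H$ be a $p'$-group of automorphisms of $R$. Then there are:*

* *a finite commutative nilpotent $k$-algebra $A\supseteq R$ to which the action of $H$ extends;*
* *an automorphism $\sigma$ of $A$, of order dividing $n/n_p$, that commutes with $H$ and fixes $R$ pointwise;*
* *a copy of the additive group $C_p$ in $A$, fixed pointwise by $H$ and $\sigma$, with $AC_p=0$;*

*such that:*

1. *$(A,\circ)=R\times C_p\times N$ for a subgroup $N$ invariant under $H$ and $\sigma$;*
2. *$A$ is generated as an ideal by $C_p$ and $(\sigma-1)A$;*
3. *every ideal of $A$ that meets $R$ non-trivially meets $C_p$ non-trivially.*

*Proof. Step 1: writing the elements of $R$ as sums of products.* Let $R^1=k\oplus R$ be the algebra obtained by adjoining an identity. Let $s$ be the $k$-rank of the module $U_p$ from Lemma 2. Consider the polynomial ring
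$$F=R^1[u_{r,i},v_{r,i}:r\in R,\ 1\le i\le s],$$
and let $\mathfrak a$ be the ideal generated by the variables.

Let $\sigma$ fix $R^1$. For each $r$, let it act on $u_{r,1},\dots,u_{r,s}$ as on a fixed basis of $U_p$, and on $v_{r,1},\dots,v_{r,s}$ as on the dual basis. Then $\sigma$ fixes $z_r=\sum_iu_{r,i}v_{r,i}$, and $\sigma-1$ is bijective on the $k$-span of the variables. Let $\eta\in H$ act naturally on $R^1$, and on the variables by replacing the index $r$ with $\eta(r)$. This action commutes with $\sigma$.

We also need an auxiliary ring, on which no action is required:
$$L=R^1[y_r:r\in R]\big/(y_r^{\,p+1}-r:r\in R).$$
It is a free $R^1$-module on the monomials with all exponents at most $p$. Its rank $\mu=(p+1)^{|R|}$ is prime to $p$, and each $y_r$ is nilpotent. Define an $R^1$-algebra map $\psi:F\to L$ by
$$u_{r,1}\mapsto y_r,\qquad v_{r,1}\mapsto y_r^{\,p},$$
sending all other variables to $0$. It kills every $z_r-r$, and it kills $\mathfrak a^\ell$ for some $\ell$. Hence it factors through the finite ring
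$$\Lambda=F\big/\big(\mathfrak a^\ell+(z_r-r:r\in R)\big),$$
on which $H$ and $\sigma$ act. Applying $\psi$ shows that $R^1$ embeds in $\Lambda$, and that
$$r\,u_{0,1}\ne0\ \text{ in }\Lambda\qquad(0\ne r\in R).\tag{5}$$

Let $\varepsilon:\Lambda\to k$ be the $k$-algebra map that kills $R$ and the variables, and let $\mathfrak m=\ker\varepsilon$. Then $\Lambda=k\oplus\mathfrak m$. Since $r=z_r$ in $\Lambda$, the ideal $\mathfrak m$ is generated by the variables. In particular, it is nilpotent.

Let $\det$ denote the determinant of multiplication on the free $R^1$-module $L$. The homomorphism
$$1+\mathfrak m\xrightarrow{\ \psi\ }L^\times\xrightarrow{\ \det\ }(R^1)^\times=k^\times\times(1+R)\longrightarrow1+R$$
restricts on $1+R$ to the $\mu$-th power map, which is an automorphism of this abelian $p$-group. Therefore $(R,\circ)$ is a direct factor of $(\mathfrak m,\circ)$.

*Step 2: adjoining part of the dual module.* This is a variant of the classical trivial extension of a ring by its dual. Make $\Lambda^*=\operatorname{Hom}_k(\Lambda,k)$ a $\Lambda$-module by $(x\varphi)(y)=\varphi(xy)$, and let $H$ and $\sigma$ act contragrediently. Let $V$ be the $\Lambda$-submodule generated by $\varepsilon$ and $(\sigma-1)\Lambda^*$. It is invariant under $H$ and $\sigma$. Put
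$$A=\mathfrak m\oplus V,\qquad (x,\varphi)(x',\varphi')=(xx',\,x\varphi'+x'\varphi),$$
and identify $C_p$ with $k\varepsilon$. The three bulleted requirements hold by construction. Note that ideals of $A$ are $\Lambda$-submodules.

*Proof of 1.* The subrings $\mathfrak m$ and $V$ intersect trivially, so counting gives $(A,\circ)=(\mathfrak m,\circ)\times(V,+)$. The map $\varphi\mapsto\varphi(1)\varepsilon$ projects $V$ onto $C_p$. Together with Step 1, this gives a projection of the abelian $p$-group $(A,\circ)$ onto its invariant subgroup $R\times C_p$. Averaging over the $p'$-group $H\times\langle\sigma\rangle$, as in Maschke's theorem, gives an equivariant projection. Take $N$ to be its kernel.

*Proof of 2.* An ideal containing $C_p$ and $(\sigma-1)A$ contains all the variables and the defining generators of $V$.

*Proof of 3.* Suppose that an ideal $J$ contains $0\ne r\in R$. Choose $w\in\Lambda$ with $(\sigma^{-1}-1)w=u_{0,1}$. Since $\Lambda$ is a finite $\mathbb Z/n_p$-module, $\Lambda^*$ separates its elements. So by (5) there is $\varphi\in\Lambda^*$ with $\varphi(ru_{0,1})\ne0$. Then
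$$\big(r(\sigma-1)\varphi\big)(w)=\varphi\big(r(\sigma^{-1}-1)w\big)\ne0,$$
and hence $J\cap V\ne0$. As $\mathfrak m$ is nilpotent, $J\cap V$ contains a non-zero element annihilated by $\mathfrak m$. This functional vanishes on $\mathfrak m$, so it lies in $k\varepsilon=C_p$. ∎

**Proof of Theorem B.** For each $p\mid n$, apply Lemma 6 to $(R_p,H_p)$, obtaining $A_p$ and $N_p$. Let $\rho_p$ and $\chi_p$ be the projections of $(A_p,\circ)$ onto $R_p$ and $C_p$. They commute with $H_p$ and $\sigma$.

*The seed.* The additive group $P=\bigoplus_pA_p$ contains $B$ and $C$. Define
$$\rho(x)=\sum_p\rho_p(x_p)\in B,\qquad \chi(x)=\sum_p\chi_p(x_p)\in C,$$
$$(x\circ y)_p=x_p\circ\theta_p(\rho(x))(y_p).$$
By equivariance and (4),
$$\rho(x\circ y)_p=\rho_p(x_p)\circ\theta_p(\rho(x))(\rho_p(y_p))=(\rho(x)\circ\rho(y))_p .$$
So $x\mapsto((x_p)_p,\rho(x))$ is an injective multiplicative map into the finite group $\big(\prod_p(A_p,\circ)\big)\rtimes G$, where $G$ acts through the maps $\theta_p$. Hence $(P,\circ)$ is a group. Moreover,
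$$\lambda_x(y)_p=(1+x_p)\,\theta_p(\rho(x))(y_p)$$
is additive in $y$, so $P$ is a left brace. By (4), $B$ is a subbrace, and $B\subseteq\ker\chi$.

Let $\sigma$ act componentwise. It commutes with each $H_p$, and $\rho\sigma=\rho$, so it is an automorphism of $P$. Each $\chi_p$ is invariant under $H_p$ and $\sigma$, so $\chi$ is a $\sigma$-invariant multiplicative homomorphism. Condition (S1) holds because $\rho(C)=0$, $A_pC_p=0$, and $H_p$ and $\sigma$ fix $C_p$ pointwise.

Since $R_p\subseteq\ker\theta_p$, the operation $*$ of $P$ restricts on $A_p$ to the ring product. So if $J$ is an ideal of $P$, then $J\cap A_p$ is a ring ideal of $A_p$. Lemma 6(2) now gives (S2). Thus $P$ is a seed.

*The simple brace.* Let $I$ be a maximal proper ideal of $S(P)$, and put $S=S(P)/I$. This is a simple left brace. By Proposition 3, $I$ is an ideal of $P$ contained in $\ker\chi$, so $I\cap C=0$. Lemma 6(3) gives $I\cap R_p=0$ for every $p$, so $I\cap B=0$. Hence $B$ and $C$ embed in $S$. Together with (2), this also shows that $(S,+)$ has exponent $n$.

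*The multiplicative group.* The group $N=\prod_pN_p=\ker\rho\cap\ker\chi$ is an abelian normal subgroup of $\ker\chi$, with complement $G$. By the definition of $\circ$, conjugation by $g\in G$ acts on $N_p$ as $\theta_p(g)$. So (3) becomes
$$(S(P),\circ)=(E\times N)\rtimes(G\times C),$$
with $G$ centralising $E$. The group $R_p\times C_p$ centralises $E_p\times N_p$, so the Sylow subgroups are abelian.

Put $d'=\max(d,2)$. The $(d'-1)$-th derived subgroup of $(S(P),\circ)$ lies in $(E\times N)\rtimes G^{(d'-1)}$. This group is abelian, because $G^{(d'-1)}$ is abelian and centralises $N$ by Lemma 5. So the quotient $(S,\circ)$ has abelian Sylow subgroups and derived length at most $d'$. Equality holds, because $G$ and the non-abelian group $E\rtimes C$ both meet $I$ trivially. ∎

**Remark.** In Theorem B, "subbrace" cannot be replaced by "left ideal". Let $B=\mathbb Z/3\rtimes\mathbb Z/2$ be the semidirect product of trivial braces with multiplicative group $\mathrm{Sym}_3$. Suppose that $B$ is a left ideal of a finite left brace $S$ whose multiplicative group is metabelian with abelian Sylow subgroups. Then $B_3$ is a left ideal of $S$. It is an ideal of order $3$ in the nilpotent ring $S_3$, so $B_3S_3=0$. It also lies in the derived subgroup of $(S,\circ)$. Lemma 5, applied to $S$, now gives $B_3*S=0$. So $B_3$ is an ideal, and $S$ is not simple.

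## 6. Proof of Theorem D

Here *solution* means a non-degenerate involutive set-theoretic solution $(X,r)$ of the Yang–Baxter equation, written as
$$r(x,y)=\big(\lambda_x(y),\ \lambda^{-1}_{\lambda_x(y)}(x)\big).$$
A morphism is a map $f$ with $f(\lambda_x(y))=\lambda_{f(x)}(f(y))$. A solution with $|X|>1$ is *simple* if every surjective morphism from it is bijective or constant.

We use the following standard facts [7, 12, 14]. Every $\lambda$-invariant subset of a left brace is a solution. Every solution $X$ arises in this way inside its *structure brace* $\mathbb ZX$, whose additive group is free abelian on $X$. Every morphism from $X$ to a left brace extends to a brace homomorphism on $\mathbb ZX$.

Every finite solution embeds in a finite left brace [5, Proposition 6]. So it suffices to embed the solution of a non-zero finite left brace $B$. We will prove simplicity through the transitivity of ideals, an idea that appears in Castelli's characterisation of simple solutions [3].

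*Step 1: many double cosets.* In the proof of Theorem A, add to $\Omega$ a set $\Omega_0$ of $t$ fixed points, with $\iota(\Omega_0)=0$. Proposition 4 gives a simple left brace $K\supseteq B$ with $nK=0$ and
$$(K,\circ)=W\rtimes(G\times C).$$
Fix $w_0=e[\omega]$ with $0\ne e\in E$ and $\omega\in\Omega_2$. For $w\in E^{\Omega_0}$, put $k_w=(w_0+w,0,1)$ in this semidirect product.

The group $G\cap k_wGk_w^{-1}$ is the stabiliser of $w_0+w$ in $G$, so it is trivial. The double cosets $Gk_wG$ are pairwise distinct, as their $\Omega_0$-coordinates show. They differ from $G$ and from every $Gk_{w'}^{-1}G$, as their $C$-coordinates show.

There are $|E|^t$ indices $w$, while $\log_2|K|$ grows linearly with $t$. For large $t$ we can therefore choose a family $(v_w)$, indexed by $E^{\Omega_0}$, that generates $(K,+)$.

*Step 2: the solution.* Let $\Delta$ be the set of left cosets of $G$ in $(K,\circ)$, and let $x_0=G$. By Step 1, the pairs $(x_0,k_wx_0)$ and $(k_wx_0,x_0)$ lie in pairwise distinct regular orbits on $\Delta\times\Delta$, none of which is the diagonal. So we can define a symmetric equivariant map $\delta:\Delta\times\Delta\to K$ by
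$$\delta(kx_0,kk_wx_0)=\delta(kk_wx_0,kx_0)=\lambda_k(v_w)\qquad(k\in K),$$
and $\delta=0$ on all other pairs.

Extend $\delta$ bi-additively to the permutation module $(\mathbb Z/n)\Delta$, and let $M$ be the quotient by the radical of $\delta$. Let $\bar\Delta$ be the image of $\Delta$ in $M$, and keep the notation $x_0$ and $\delta$. Put
$$T=M\rtimes_\delta K,\qquad X=\bar\Delta\times K.$$
By (1), $X$ is $\lambda$-invariant, so it is a finite solution. It generates $(T,+)$. Since $G$ fixes $x_0$ and $\delta(x_0,x_0)=0$, formula (1) shows that $a\mapsto(x_0,a)$ is an injective morphism of solutions $B\to X$.

*Step 3: every non-zero ideal $I$ of $T$ acts transitively on $X$.* If $I_M=0$, then $I\subseteq K$. If $I_M\ne0$, then $I\cap K\ne0$ by Lemma 1(1), since $\delta$ is non-degenerate on $M$. In both cases $K\subseteq I$, because $K$ is simple.

By Lemma 1(2) and (3), $I$ contains $(k_wx_0-x_0,0)$ for every $w$. The $\lambda$-map of this element sends $(x_0,l)$ to $(x_0,l-v_w)$. So $\{x_0\}\times K$ lies in a single $I$-orbit. Since $K$ is transitive on $\bar\Delta$, this orbit is $X$.

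*Step 4: simplicity.* Let $f:X\to X'$ be a morphism with $f(x)=f(x')$ for some $x\ne x'$. Extend $f$ to $f_*:\mathbb ZX\to\mathbb ZX'$, and extend the inclusion $X\subseteq T$ to a surjection $\phi:\mathbb ZX\to T$. Then $\phi(\ker f_*)$ is an ideal of $T$ containing $x-x'\ne0$. By Step 3, it is transitive on $X$. For $g\in\ker f_*$ and $y\in X$,
$$f(\lambda_{\phi(g)}(y))=f(\lambda_g(y))=\lambda_{f_*(g)}(f(y))=f(y).$$
Hence $f$ is constant, and $X$ is simple. ∎
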